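\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[small,compact]{titlesec}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Curves of Genus at Most One Parametrizing Dynamical Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all curves of genus at most one that parametrize Galois groups of iterates of $x^2+c$. There are fifteen. It follows that, for every $n\geq3$, exactly fourteen groups occur as the Galois group of the $n$-th iterate for infinitely many rational $c$. Each has index at most $8$ in the generic group and is determined by the third iterate. This extends Hindes's parametrization of small third iterates to all iterates and all subgroups. A weak ABC conjecture in bounded degree gives the same list for the full arboreal representation. Without any conjecture, we show by Runge's method on products of curves that a critically infinite $x^2+c$ with irreducible iterates is maximal at all but $N^{o(1)}$ of its first $N$ stages.
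\end{abstract}

\section{Introduction: Curves Attached to Groups of Tree Automorphisms}

Since the work of Odoni \cite{Odoni}, the family $f(x)=f_c(x)=x^2+c$ has been the main test case for the Galois theory of iteration. Let $K$ be a number field, let $c\in K$, and put $c_n=f^n(0)$. If $c_1\cdots c_n\neq0$, then $0$ and the roots of $f,\dots,f^n$ form a complete binary rooted tree $T_n$. Let $K_n$ be the splitting field of $f^n$. Then $G_n(c)=\Gal(K_n/K)$ is a subgroup of $\Aut(T_n)$, defined up to conjugacy. In the limit we obtain $G_\infty(c)\subset\Aut(T)$, where $T=\bigcup T_n$. We call $f$ \emph{critically infinite} if the set $\{c_n\}$ is infinite. In that case $G_\infty(c)$ is expected to have finite index.

Stoll \cite{Stoll} proved that $G_\infty(c)=\Aut(T)$ for integers $c$ in certain residue classes. He has recently extended this to half of the rational numbers outside an interval \cite{Stoll26}. For the remaining parameters, such as $c=3$, his method does not apply. Hindes \cite[Theorem 3]{Hindes} studied the first nontrivial degeneration. He showed that the $c\in\Q$ with $G_2(c)=\Aut(T_2)$ and $G_3(c)\neq\Aut(T_3)$ are parametrized by two elliptic curves of rank one, and that $c=3$ is the only integer among them.

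We ask the same question for every subgroup and every iterate. For an indeterminate $t$, the Galois group of the iterates of $f_t$ is $\Aut(T)$, over both $\Q(t)$ and $\overline\Q(t)$; the proof is recalled in Section 2.

\begin{definition}
For an open subgroup $H\subset\Aut(T)$, let $X_H$ be the smooth projective curve over $\Q$ whose function field is the fixed field of $H$. The \emph{level} of $H$ is the least $n$ such that $H$ is the inverse image of a subgroup of $\Aut(T_n)$. We identify subgroups of $\Aut(T_n)$ with their inverse images.
\end{definition}

Our main result is an analog of the list of modular curves of prime-power level with infinitely many rational points \cite{SZ}. Write $B(t)=t^3+2t^2+t+1$.

\begin{theorem}\label{main}
Up to conjugacy, exactly fifteen open subgroups $H\subset\Aut(T)$ have $X_H$ of genus at most one. Eight are the subgroups of $\Aut(T_2)\cong D_4$, and for these $X_H\cong\mathbb P^1_\Q$. The other seven have level three, and their curves are the following elliptic curves.
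\[
\begin{array}{c|c|l|l|l}
 &\text{index}&\text{parameter}&\text{equation of }X_H&\text{Weierstrass cubic}\\\hline
H_1&2&c=t&y^2=tB(t)&x^3+x^2+2x+1\\
H_2&2&c=t&y^2=-B(t)&x^3+x^2-1\\
H_3&2&c=t&y^2=(t+1)B(t)&x^3-x+1\\
H_4&4&c=-u^2&y^2=u(u^3-u-1)&x^3-x^2+1\\
H_5&4&c=-u^2&y^2=(u+1)(u^3-u-1)&x^3+2x^2+3x+1\\
H_6&4&c=-u^2&y^2=(u-1)(u^3-u-1)&x^3+2x^2-3x+1\\
H_7&8&c=-(v^2-1)^{-2}&y^2=v^3-v+1&x^3-x+1
\end{array}
\]
Moreover, the following hold for every number field $K$ and every $n\geq3$.
\begin{enumerate}
\item[(a)] For all but finitely many $c\in K$, the group $G_n(c)$ is one of these fifteen. In particular it has index at most $8$, and it is the full inverse image of $G_3(c)$.
\item[(b)] Each of the fourteen groups other than $H_1$ equals $G_n(c)$ for infinitely many $c\in K$. The group $H_1$ does so if and only if its curve has positive rank over $K$, which is not the case for $K=\Q$.
\end{enumerate}
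\end{theorem}

The curves of $H_2$ and $H_3$ are the two found by Hindes, who also showed that the curve of $H_1$ has rank zero over $\Q$. The curve of $H_7$ is the third preimage curve of \cite{FHS}. For integers, we can remove the hypothesis on the second iterate from Hindes's result.

\begin{corollary}\label{integers}
Let $K=\Q$ and $c\in\Z\setminus\{0,-1,-2\}$. Then $[K_3:K_2]<16$ if and only if $c\in\{3,-9,-25\}$.
\end{corollary}

We do not determine the finite exceptional sets in Theorem \ref{main}(a). They need not be empty: $2/3$ and $-6/7$ are exceptional for $n=4$ \cite{Hindes2}. One would like a single finite set to serve for all $n$. We obtain this from the following weak form of Vojta's conjecture \cite{Vojta}, in which $h$ is the absolute logarithmic height.

\begin{quote}
\textbf{(ABC)} For every $d$ there is a constant $A_d$ such that, if $[L:\Q]\leq d$ and $\xi\in L\setminus\{0,1\}$, then $h(\xi)\leq A_d\big(1+\log|\operatorname{disc}L|+\sum\log N\mathfrak P\big)$. The sum is over the primes of $L$ at which $\xi$ or $1-\xi$ is not a unit.
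\end{quote}

\begin{theorem}\label{abc}
Assume \textup{(ABC)}. For all but finitely many $c\in K$, the group $G_\infty(c)$ is one of the fifteen groups of Theorem \ref{main}.
\end{theorem}

That ABC implies finite index for an individual polynomial was shown in \cite[Theorem 2]{Hindes} and \cite{GNT}. That Vojta's conjecture reduces surjectivity in a family to a fixed stage is due to Hindes \cite{Hindes3}. What Theorem \ref{abc} adds is the list of images.

We do not prove finite index unconditionally. Jones \cite{Jones} used Siegel's theorem to show, for integers $c$ with $f$ critically infinite and all iterates irreducible, that $K_n/K_{n-1}$ is maximal for large prime $n$. We can treat every $n$ outside a set sparser than any power. Let $S$ consist of the places of $K$ that are archimedean, divide $2$, or are poles of $c$. Call a prime $\mathfrak p\notin S$ an \emph{odd primitive divisor} of $c_n$ if $v_{\mathfrak p}(c_n)$ is odd and $\mathfrak p\nmid c_1\cdots c_{n-1}$.

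\begin{theorem}\label{sparse}
Let $c\in K$ with $f_c$ critically infinite. For all large $N$, at most
\[N^{16/\sqrt{\log\log N}}\]
of the terms $c_1,\dots,c_N$ have no odd primitive divisor. If the iterates of $f_c$ are irreducible, the same bound holds for the number of $n\leq N$ with $[K_n:K_{n-1}]\neq2^{2^{n-1}}$.
\end{theorem}

This applies, for example, to $x^2+3$.

\begin{remark}
The paper \cite{Report} reports that a recent preprint of OpenAI gives a proof of an effective ABC conjecture for points of bounded degree. We have not examined that preprint, and nothing below depends on it. If it establishes (ABC), then Theorem \ref{abc} becomes unconditional and the set counted in Theorem \ref{sparse} is finite.
\end{remark}

Theorem \ref{main} is proved in Section 2, Theorem \ref{abc} in Section 3, and Theorem \ref{sparse} in Sections 4 and 5.

\section{Classification of the Curves of Genus Zero and One}

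We begin with some standard local facts; compare \cite{Stoll} and \cite{Jones}.

\begin{lemma}\label{local}
Let $v$ be a normalized discrete valuation on a field $k$ of characteristic zero. Suppose that $v(2)=0$, that $c\in k$ has $v(c)\geq0$, and that no $c_n$ with $n\geq1$ is zero. Let $r\leq\infty$ be the least $n\geq1$ with $v(c_n)>0$, and let $k_j$ be the splitting field of $f^j$.
\begin{enumerate}
\item[(a)] If $r<\infty$, then $c_{e+r}\equiv c_e\pmod{c_r^2}$ for $e\geq1$. Hence $v(c_n)=v(c_r)$ if $r\mid n$, and $v(c_n)=0$ otherwise.
\item[(b)] For $j<r$, the roots of $f^j$ are distinct modulo every prime above $v$, and $v$ is unramified in $k_j$.
\item[(c)] If $r<\infty$, each prime of $k_{r-1}$ above $v$ divides $\alpha-c$ for exactly one root $\alpha$ of $f^{r-1}$. If $v(c_r)$ is odd, then $\Gal(k_r/k_{r-1})$ contains the transposition of the two preimages of this $\alpha$.
\end{enumerate}
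\end{lemma}

\begin{proof}
Part (a) holds because $c_{e+r}=f^e(c_r)$ and $f^e$ is even. Part (b) follows from $(f^j)'=2^j\prod_{0\leq i<j}f^i$. For (c), we have $\prod_\alpha(\alpha-c)=\pm c_r$. By (b), exactly one factor is a nonunit, and its valuation is $v(c_r)$. As $k_r$ is generated over $k_{r-1}$ by the $\sqrt{\alpha-c}$, inertia supplies the transposition.
\end{proof}

Let $F_n$ be the splitting field of $f_t^n$ over $\Q(t)$. The polynomial $c_n(t)$ is monic of degree $2^{n-1}$. Its derivative is $1$ modulo $2$, so its roots are simple, as Gleason observed. Call a root \emph{new} if it is not a root of $c_1\cdots c_{n-1}$, and let $\delta_n$ be the number of new roots. Lemma \ref{local}(a) gives $\delta_n\geq2^{n-1}-\sum_{1\leq m\leq n/2}2^{m-1}$, and we find
\[\delta_1=\delta_2=1,\qquad\delta_3=3,\qquad\delta_n\geq5\quad(n\geq4).\]
Lemma \ref{local}(c) at a new root shows, by induction, that $f_t^n$ has Galois group $\Aut(T_n)$ over $\overline\Q(t)$. In particular every $X_H$ is geometrically irreducible.

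\begin{lemma}\label{cover}
Let $H$ have level $n\geq1$. Let $\overline H$ be its image in $\Aut(T_{n-1})$, and let $d$ be the index of $\overline H$. Then $X_H\to X_{\overline H}$ factors through a double cover
\[X':\quad y^2=a\prod_{\beta\in O}(\beta-t).\]
Here $O$ is a nonempty $\overline H$-stable set of roots of $f_t^{n-1}$, and $a$ is a nonzero function on $X_{\overline H}$ which is a square in $F_{n-1}$. The number $e=d|O|/2^{n-1}$ is a positive integer, and $X'\to X_{\overline H}$ has at least $e\delta_n$ branch points.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $\Aut(T_n)\to\Aut(T_{n-1})$. Then $H$ is a proper subgroup of the $2$-group $HN$, so it lies in the kernel of a quadratic character $\chi$ of $HN$. This character is nontrivial on $N$. Let $O$ be the set of $\beta$ such that $\chi$ is $-1$ on the transposition of the preimages of $\beta$. It is nonempty and $\overline H$-stable. The character by which $HN$ acts on $\prod_{\beta\in O}\sqrt{\beta-t}$ agrees with $\chi$ on $N$, so the two differ by a character of $\overline H$. This gives the equation.

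The field $F_{n-1}$ is unramified above a new root of $c_n$. At each of its geometric places there, exactly one $\beta-t$ vanishes, and it does so simply. Since $\Aut(T_{n-1})$ is transitive, every $\beta$ occurs equally often. Thus $\prod_{\beta\in O}(\beta-t)$ has a simple zero at exactly $e$ of the $d$ points of $X_{\overline H}$ above the root. The function $a$ has even order at all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $u=\sqrt{-t}$. The roots of $f_t^2$ are $\pm uv$ and $\pm uv'$, where $v^2=1+1/u$ and $v'^2=1-1/u$. So $F_2$ is the function field of the conic $v^2+v'^2=2$, which has a rational point. By L\"uroth's theorem, $X_H\cong\mathbb P^1_\Q$ for each of the eight conjugacy classes of subgroups of $D_4$.

Suppose now that $H$ has level $n\geq3$ and that $X_H$ has genus at most one. Then so does $X'$, and $e\delta_n\leq4$ by Riemann--Hurwitz. Therefore $n=3$ and $d|O|=4$. Up to conjugacy there are three cases.

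\textbf{(1)} $d=1$ and $|O|=4$. The product over $O$ is $c_3(t)=tB(t)$. Modulo squares, $a$ is one of $1$, $-t$, $t(t+1)$, $-(t+1)$. The first three give $H_1,H_2,H_3$. The last gives $y^2=-t(t+1)B(t)$, of genus two.

\textbf{(2)} $d=2$ and $|O|=2$. The only intransitive subgroup of $D_4$ of order four is the stabilizer of $u$. We may take $O=\{\pm uv\}$, and the product is $u(u^3-u-1)$. Now $a$ is one of $1$, $u(u+1)$, $u(u-1)$, $u^2-1$. The first three give $H_4,H_5,H_6$, and the last gives a curve of genus two.

\textbf{(3)} $d=4$ and $|O|=1$. We may take $O=\{uv\}$, and $X_{\overline H}$ is the $v$-line. We have $uv-t=u^2(v^3-v+1)$, and $a$ is $1$ or $2-v^2$. The first gives $H_7$, and the second gives a curve of genus two.

These seven groups are pairwise nonconjugate. Indeed, those in case (1) are normal, and in case (2) conjugation acts on the equations through $u\mapsto\pm u$. The Weierstrass cubics in the table come, in order, from the substitutions
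\[t=\tfrac1x,\quad t=-1-x,\quad t=\tfrac1x-1,\quad u=-\tfrac1x,\quad u=-1-\tfrac1x,\quad u=1-\tfrac1x,\quad v=x.\]

We have shown that $H\subset H_i$ for some $i$. If the inclusion were proper, then $H$ would lie in a subgroup of index two in $H_i$ whose curve has genus one. That curve would be an unramified, geometrically connected double cover of $X_{H_i}$ over $\Q$. So $X_{H_i}$ would have a rational point of order two. But none of the cubics has a rational root. Hence $H=H_i$, and the list is complete.

For $H\subset\Aut(T_n)$ and $c_1\cdots c_n\neq0$, the group $G_n(c)$ is conjugate into $H$ exactly when $c$ is the image of a point of $X_H(K)$. As $\Aut(T_n)$ has finitely many subgroups, (a) follows from Faltings's theorem \cite{Faltings}.

For the groups of genus zero, (b) follows from Hilbert's irreducibility theorem. Every proper subgroup of $H_i$ has a curve of genus at least two, so all but finitely many points of $X_{H_i}(K)$ give $G_n(c)=H_i$. It remains to consider the ranks over $\Q$. Doubling $(1,1)$ on the second and fourth curves gives $x=13/4$ and $x=-3/4$. Doubling $(0,1)$ on the third, fifth, sixth and seventh gives $x=1/4$. By the Nagell--Lutz theorem these points have infinite order. The first curve has rank zero \cite[proof of Theorem 3]{Hindes}.
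\end{proof}

\begin{remark}
In the proof of \cite[Lemma 3.3]{Hindes}, the fifth curve is said to have only three rational points. The conclusion there is unaffected, because the twist for which this claim is used has no real points.
\end{remark}

\begin{proof}[Proof of Corollary \ref{integers}]
As in Lemma \ref{cover}, $[K_3:K_2]<16$ if and only if $\prod_{\beta\in O}(\beta-c)$ is a square in $K_2$ for some nonempty $G_2(c)$-stable set $O$. If $G_2(c)=D_4$, this happens only for $c=3$ \cite[Corollary 3.1]{Hindes}. Otherwise $-c$ or $-(c+1)$ is a square, since $c(c+1)$ is not.

If $c=-1-w^2$ with $w\geq2$, then $K_2$ is cyclic quartic. So we would need $cB(c)$ or $-B(c)$ to be a square. As $B(c)$ is negative and prime to $c$, in both cases $-B(c)=w^6+w^4-1$ would be a square. But four times this number lies strictly between $(2w^3+w-1)^2$ and $(2w^3+w)^2$.

If $c=-u^2$ with $u\geq2$, then $K_2=\Q(\sqrt{u^2+u},\sqrt{u^2-u})$ has degree four. The two orbits give the products $u(u^3-u\pm1)$. The numbers $u^3-u\pm1$ are prime to each other and to $u^3-u$, and $u^3-u-1\equiv2\pmod3$. The condition is therefore that $u^3-u+1$ is a square and that $u$ is a square in $K_2$. The first part forces $u\in\{3,5,56\}$, by the list of integral points in \cite[proof of Corollary 3.1]{Hindes}. The second says that one of $u$, $u\pm1$, $u^3-u$ is a square. This holds for $3$ and $5$, but not for $56$.
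\end{proof}

\section{The ABC Conjecture and the Full Preimage Tree}

\begin{proof}[Proof of Theorem \ref{abc}]
Implied constants in this proof depend only on $K$. We have $h(c_2)=2h(c)+O(1)$ and $|h(c_{m+1})-2h(c_m)|\leq h(c)+\log2$. After discarding finitely many $c$, we may therefore assume that $h(c)\geq1$ and $h(c_m)\asymp2^mh(c)$ for all $m\geq1$.

Let $n\geq10$, and let $\beta$ be a root of $f^3$. Let $S_n$ consist of $S$ and the primes dividing some $c_m$ with $1\leq m\leq n/2$. Then $\sum_{\mathfrak p\in S_n}\log N\mathfrak p\ll Y$, where $Y=2^{n/2}h(c)$. Suppose that $c_{n-3}-\beta$ has even valuation at every prime of $K_3$ not above $S_n$. We show that $n$ is bounded, using Siegel's reduction to a unit equation.

Let $\alpha_1,\dots,\alpha_4$ be the roots of $f^2-\beta$, and put $y_i=\sqrt{c_{n-5}-\alpha_i}$. The differences $\alpha_i-\alpha_{i'}$ are $S_n$-units, and $\prod y_i^2=c_{n-3}-\beta$. So $L=K_5(y_1,y_2,y_3)$ is unramified over $K$ outside $S_n$. It has bounded degree, whence $\log|\operatorname{disc}L|\ll Y$. The numbers $y_i\pm y_{i'}$ are also $S_n$-units. Applying (ABC) to $\xi_\pm=(y_1\pm y_2)/(y_1-y_3)$ gives $h(\xi_\pm)\ll Y$. Since
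\[\frac{\xi_+}{\xi_-}+\frac{\xi_-}{\xi_+}=\frac{2(2c_{n-5}-\alpha_1-\alpha_2)}{\alpha_2-\alpha_1},\]
we get $2^nh(c)\ll h(c_{n-5})\ll2^{n/2}h(c)$. Thus $n\leq n_0$, where $n_0\geq10$ depends only on $K$.

For $n>n_0$ and each $\beta$, some prime of $K_3$ not above $S_n$ therefore divides $c_{n-3}-\beta$ to odd order. By Lemma \ref{local}(a),(b), it divides $c_n$ to the same order and divides no earlier term. By Lemma \ref{local}(c), $G_n(c)$ contains the transposition of the preimages of a root $\alpha\equiv c$ of $f^{n-1}$. As $f^{n-4}(\alpha)\equiv c_{n-3}\equiv\beta$, this root lies above $\beta$.

If $G_{n-1}(c)$ has level at most three, it permutes the roots of $f^{n-1}$ above each $\beta$ transitively. Then $G_n(c)$ contains all the transpositions, and it too has level at most three. By induction, $G_\infty(c)$ is the inverse image of $G_{n_0}(c)$ whenever the latter has level at most three. Now apply Theorem \ref{main}(a) with $n=n_0$.
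\end{proof}

\section{Runge's Method on Products of Curves}

In this section we bound the number of relations modulo squares that can be supported on a short, well-spaced set of indices. The first step is geometric. Its proof adapts that of Faltings's product theorem \cite{Faltings2}, in the spirit of Evertse \cite{Evertse} and Nakamaye \cite{Nakamaye}. We give it in full because the dependence on the number of factors matters.

Work over $k=\overline\Q$. For $1\leq i\leq s$, let $C_i$ be a smooth connected projective curve. Let $x_i:C_i\to\mathbb P^1$ have degree $n_i\leq n$ and be unramified outside the roots of a polynomial $g_i$ of degree $r_i\geq1$. Let $\ell_1\mid\ell_2\mid\dots\mid\ell_s$ be positive integers with
\begin{equation}\label{gaps}
\ell_{i+1}>2s^2nr_i\ell_i.
\end{equation}
Put $X=\prod C_i$. For a positive multiple $\Lambda$ of $\ell_s$, put
\[D_i=\Lambda/\ell_i,\qquad\mathcal H_\Lambda=\sum D_i\,x_i^*(\infty),\qquad V(\Lambda)=H^0(X,\mathcal O(\mathcal H_\Lambda)).\]
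A \emph{point at infinity} of $X$ is one at which all the $x_i$ are infinite. The $z_i=1/x_i$ are local coordinates there. Write $\langle m\rangle=\sum m_i\ell_i$. We say that $F\in V(\Lambda)$ has \emph{order at least $\nu$} at such a point if the power series $z^DF$ involves only monomials $z^m$ with $\langle m\rangle\geq\nu$.

\begin{lemma}\label{geometry}
Let $\kappa\geq1$ be an integer, and let $\mathcal P$ be a set of points at infinity. Suppose that, for every nonempty $I\subset\{1,\dots,s\}$, each fiber of $X\to\prod_{i\notin I}C_i$ contains at most $(8\kappa)^{-|I|}\prod_{i\in I}n_i$ points of $\mathcal P$. Let $Q\subset X$ be a finite set on which all the $x_i$ are finite. Then, for some $\Lambda$, there is an $F\in V(\Lambda)$ with order at least $\kappa\Lambda$ on $\mathcal P$ and no zero in $Q$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf generated by the $z_i^{\ell_s/\ell_i}$ at the points of $\mathcal P$ and trivial elsewhere. Let $\pi$ be its blow-up, with exceptional divisor $E$, and put $\mathcal H=\pi^*\mathcal H_{\ell_s}$. It suffices to show that $\mathcal H-2\kappa E$ is nef. Indeed, $\mathcal H-\epsilon E$ is ample for small $\epsilon>0$, so $\mathcal H-\kappa E$ is then ample. Moreover $\pi_*\mathcal O(-lE)=\mathcal I^l$ for large $l$ \cite[Lemma 5.4.24]{Laz}, so a general section of a large multiple gives $F$.

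Curves which are contracted by $\pi$, or whose image misses $\mathcal P$, have nonnegative degree. So let $Z\subset X$ be an irreducible curve meeting $\mathcal P$. For each point $\zeta$ of its normalization above $\mathcal P$, put $\nu_\zeta=\min_i\ord_\zeta(z_i)/\ell_i$. We must show that
\begin{equation}\label{nef}
2\kappa\sum_\zeta\nu_\zeta\leq\sum_i\deg(x_i|_Z)/\ell_i.
\end{equation}
Replacing $X$ by a fiber containing $Z$, we may assume that no $x_i$ is constant on $Z$.

Take $\Lambda$ large and divisible. Then $\dim V(\Lambda)\sim\prod n_iD_i$. Having order at least $4\kappa\Lambda$ on $\mathcal P$ imposes at most $|\mathcal P|\prod4\kappa D_i\leq\frac12\prod n_iD_i$ conditions. Let $F\neq0$ satisfy them. The vector fields $\theta_i=g_i(x_i)\partial/\partial x_i$ are regular where $x_i$ is finite, and $\theta_iz_i^e\in z_i^{e-r_i}k[[z_i]]$. Hence, whenever $\sigma_i\leq D_i/r_i$ for all $i$, the function $\theta^\sigma F$ lies in $V(2\Lambda)$ and has order at least $4\kappa\Lambda$ on $\mathcal P$. If one of these functions is not identically zero on $Z$, then counting its zeros gives \eqref{nef}.

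Suppose that they all vanish on $Z$. Put $\mu_i=D_i/(sr_i)$. In the open set where all the $g_i(x_i)$ are finite and nonzero, let $Y_l$ be the common zero set of the $\theta^\sigma F$ with $\sigma\leq l\mu$. Choose nested irreducible components of $Y_0\supset\dots\supset Y_s$ containing the generic point of $Z$. Their dimensions lie between $1$ and $s-1$. So, for some $l$, the sets $Y_l$ and $Y_{l+1}$ share such a component $Y$. Let $e\geq1$ be its codimension. Let $\lambda$ be the colength in $\mathcal O_{X,Y}$ of the ideal generated by the $\theta^\sigma F$ with $\sigma\leq l\mu$.

Let $J$ be any set of $e$ indices such that the $x_i$ with $i\notin J$ are algebraically independent on $Y$. We claim that
\begin{equation}\label{length}
\prod_{i\in J}\mu_i\leq\lambda\leq e!\prod_{i\in J}2n_iD_i.
\end{equation}
Pass to the geometric generic fiber of $X\to\prod_{i\notin J}C_i$. There $Y$ gives an isolated common zero of our generators, of length $\lambda$. The $x_i$ with $i\in J$ give local coordinates at this point. Since $Y\subset Y_{l+1}$, the Taylor series of the generators contain no monomial whose exponents are all at most the $\mu_i$. This proves the lower bound. Next, $e$ general linear combinations of the generators still have an isolated zero at the point, of multiplicity at least $\lambda$. They are sections of a globally generated line bundle of degree $e!\prod_{i\in J}2n_iD_i$. The refined B\'ezout theorem \cite[\S12.2]{Fulton} gives the upper bound.

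We make two choices of this set. Let $J$ consist of the $i$ such that $x_i$ is algebraic over $k(x_{i+1},\dots,x_s)$ on $Y$. Let $J'$ consist of the $i$ such that $x_i$ is algebraic over $k(x_1,\dots,x_{i-1})$. Write $\rk I$ for the transcendence degree on $Y$ of the $x_i$ with $i\in I$. No $x_i$ is constant, so submodularity gives $\rk[1,i]+\rk[i,s]\geq\rk[1,s]+1$. Equivalently,
\[|J'\cap[1,i]|\leq|J\cap[1,i-1]|.\]
Thus the increasing bijection $i\mapsto i'$ from $J$ to $J'$ has $i<i'$, and \eqref{gaps} gives $\mu_i>2snD_{i'}$. The lower bound in \eqref{length} for $J$ now exceeds the upper bound for $J'$, a contradiction.
\end{proof}

From now on, fix $c\in K$ with $f$ critically infinite. Implied constants, and the constants $A,A_1,A_2,\dots$, depend only on $K$ and $c$. Absolute values extend the usual ones on $\Q$. Sums over the places $w$ of a number field $L$ carry the weights $[L_w:\Q_w]/[L:\Q]$.

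We have $h(c_a)\ll2^a$. By Northcott's theorem, the critical orbit is unbounded at some place $v_0\in S$. So there is a $\delta>0$ with $\log|c_a|_{v_0}\geq\delta2^a$ for large $a$. On the other hand, the backward orbit $T$ of $0$ is bounded at every place. Choose $R_v\geq1$, equal to $1$ for almost all $v$, such that $|\beta|_w$ and $|\beta/4|_w$ are at most $R_v$ for all $\beta\in T$ and $w\mid v$. In particular $h(\beta)\ll1$.

For $e$ larger than a constant, $\alpha\in T$ and $w\mid v_0$, the binomial series defines
\[\rho_w(e,\alpha)=\Big(1+\frac{c-\alpha}{c_{e-1}^2}\Big)^{1/2},\qquad\text{so that}\qquad\rho_w(e,\alpha)^2=\frac{c_e-\alpha}{c_{e-1}^2}.\]

\begin{definition}
Fix $j\geq0$, and let $\Omega$ be the set of roots of $f^j$. A finite set $\chi$ of such pairs $(e,\alpha)$, with $\alpha\in\Omega$, is a \emph{relation} if there is an $\eta\in K_j$ such that $\eta=\prod_{(e,\alpha)\in\chi}\rho_w(e,\alpha)$ at every place $w\mid v_0$ of $K_j$. Relations form an $\F_2$-vector space under symmetric difference.
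\end{definition}

\begin{theorem}\label{runge}
There is a constant $A$ with the following property. Let $a_1<b_1<\dots<a_s<b_s$ be integers, and let $W$ be a space of relations contained in the union of the blocks $(a_i,b_i]\times\Omega$. Suppose that the projection $W_i$ of $W$ to each block has dimension at most $q$, and that
\begin{equation}\label{spacing}
a_{i+1}-b_i\geq q+j+A\log2s,\qquad a_1\geq\sum_i(b_i-a_i)+s(j+A\log2s).
\end{equation}
Then $\dim W\leq As\log2s$.
\end{theorem}

\begin{proof}
Put $\kappa=A_1s$, where the integer $A_1$ is chosen below and $A$ is large in terms of it. We show by induction on $s$ that $|W|\leq(16\kappa)^s$. Suppose not. The hypotheses pass to subsets of the blocks. So for nonempty $I$, the kernel of $W\to\prod_{i\in I}W_i$ has order at most $(16\kappa)^{s-|I|}$, and the image has order greater than $(16\kappa)^{|I|}$.

\medskip\noindent\textbf{(1) The curves.}
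Let $g_i=\prod_{e=1}^{b_i-a_i}f^{e+j}$. This polynomial is separable because $0$ is not periodic. Its degree satisfies $2\leq r_i<2^{b_i-a_i+j+1}$. For $\psi\in W_i$, put
\[g_\psi=\prod_{(e,\alpha)\in\psi}\big(f^{e-a_i}(x_i)-\alpha\big),\qquad y_\psi=x_i^{\deg g_\psi/2}\prod_{g_\psi(\beta)=0}(1-\beta z_i)^{1/2}\in k((z_i)).\]
Then $g_\psi$ divides $g_i$ and $y_\psi^2=g_\psi$. Let $C_i$ be the curve with function field $k(x_i,y_\psi:\psi\in W_i)$, so that $n_i=|W_i|\leq2^q$. With $\ell_i=2^{a_i}$, condition \eqref{gaps} follows from \eqref{spacing}.

The Laurent expansions single out a point at infinity $P_\infty\in X$. The character group of $\prod W_i$ acts on $X$, simply transitively on the points at infinity. Let $\Gamma$ be the annihilator of $W$ in this group. The set $\mathcal P=\Gamma P_\infty$ meets a fiber of $X\to\prod_{i\notin I}C_i$ in at most one orbit of the annihilator of the image of $W$ in $\prod_{i\in I}W_i$. So Lemma \ref{geometry} applies with $2\kappa$ in place of $\kappa$.

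Take for $Q$ the fiber of $X$ above $p=(p_i)$, where $p_i=c_{a_i}$. Multiplying the $\Gamma$-conjugates of the resulting function, we get some $F_0\in V(\Lambda_0)^\Gamma$ with order at least $2\kappa\Lambda_0$ at $P_\infty$ and no zero in $Q$.

For $\chi=(\chi_i)\in W$, put $y_\chi=\prod y_{\chi_i}$. Decomposing by characters shows that $U=V(\Lambda)^\Gamma$ has the basis
\[\phi=x^ey_\chi,\qquad\chi\in W,\quad0\leq e_i\leq D_i-\tfrac12\deg g_{\chi_i}.\]

\medskip\noindent\textbf{(2) The point.}
Let $w\mid v_0$. For $|x|_w$ larger than a constant, the Laurent series for $\sqrt{f^d(x)-\alpha}$ converges to $f^{d-1}(x)\big(1+(c-\alpha)/f^{d-1}(x)^2\big)^{1/2}$. Hence the $w$-adic sum of $y_\psi$ at $p_i$ is $\prod_{(e,\alpha)\in\psi}c_{e-1}\rho_w(e,\alpha)$. Summing at one fixed place of $k$ above $v_0$ defines a point $P\in Q$.

Since each $\chi\in W$ is a relation, $y_\chi(P)$ lies in $K_j$ and is the $w$-adic sum of the series $y_\chi$ at $p$ for \emph{every} $w\mid v_0$. The same holds for all derivatives of each $\phi$, because these are $y_\chi$ times rational functions over $K_j$ which are regular at $p$.

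\medskip\noindent\textbf{(3) A determinant.}
We use an interpolation determinant, as in Laurent \cite{Laurent}. Let $\Lambda\to\infty$ through sufficiently divisible values, and put $\mu_i=D_i/r_i$. Let $\lambda_m(\phi)$ be the coefficient of $z^m$ in $z^D\phi$ at $P_\infty$. We consider two kinds of linear forms on $U$. The first kind are the $\lambda_m$ with $\langle m\rangle<\kappa\Lambda$; there are at most $\prod\kappa D_i$ of them. The second kind are the Taylor coefficients at $P$ of the monomials $(x-p)^\sigma$ with all $\sigma_i<\mu_i$; there are $\prod\mu_i$ of them.

Multiply $F_0^{\Lambda/(2\Lambda_0)}$ by any polynomial of degree less than $\mu_i\leq D_i/2$ in each $x_i$. The product lies in $U$ and is killed by the forms of the first kind. As $F_0(P)\neq0$, the forms of the second kind take arbitrary values on such products. Therefore a maximal independent set of forms of the first kind, together with all forms of the second kind, is independent. Let $\Delta\neq0$ be a maximal minor of their matrix in our basis. Its entries lie in the splitting field $L$ of $\prod g_i$ over $K$.

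\medskip\noindent\textbf{(4) The product formula.}
For each row we bound the sum over $w$ of the logarithm of its largest entry. We write $O_*$ for a bound which may depend on everything except $\Lambda$.

We have $\binom{1/2}{l}\in4^{-l}\Z$ and $\sum_l|\binom{1/2}{l}|=2$. Therefore
\begin{equation}\label{coeff}
|\lambda_m(\phi)|_w\leq M_vR_v^{m_1+\dots+m_s}\qquad(w\mid v),
\end{equation}
where $M_v=2^{\sum r_i}$ for archimedean $v$ and $M_v=1$ otherwise. So a row of the first kind contributes at most $A_2\kappa\Lambda/\ell_1+O_*(1)$.

For a row of the second kind, use the expansion at $P$,
\[\phi(p+\xi)=y_\chi(P)\prod_i\Big((p_i+\xi_i)^{e_i}\prod_{g_{\chi_i}(\beta)=0}\Big(1+\frac{\xi_i}{p_i-\beta}\Big)^{1/2}\Big).\]
It shows that the places $w\nmid v_0$ contribute at most
\[\sum_iD_i\big(h(p_i)+\log2\big)+\sum_i\mu_i\Big(\log4+\sum_{g_i(\beta)=0}h(p_i-\beta)\Big)+O_*(1)\leq A_3s\Lambda+O_*(1).\]

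At $w\mid v_0$, step (2) shows that the row equals
\[\sum_m\lambda_m\prod_i\binom{D_i-m_i}{\sigma_i}p_i^{D_i-m_i-\sigma_i}.\]
We may delete the terms with $\langle m\rangle<\kappa\Lambda$ without changing $\Delta$. By \eqref{coeff}, the entries of the $m$-th term are at most
\[M_{v_0}\prod_i(2|p_i|_w)^{D_i}\big(2R_{v_0}/|p_i|_w\big)^{m_i}.\]
As $a_1$ is large, $2R_{v_0}/|p_i|_w\leq\frac12\exp(-\delta\ell_i/2)$. So the entries of the modified row have logarithm at most $A_4s\Lambda-\delta\kappa\Lambda/2+O_*(1)$.

The places above $v_0$ have total weight at least $1/[K:\Q]$, and $A_3,A_4$ do not depend on $A_1$. We choose $A_1$ so large that each row of the second kind contributes at most $-\Lambda+O_*(1)$ in all. The product formula for $\Delta$ gives
\[0\leq\frac{A_2\kappa\Lambda}{\ell_1}\prod_i\kappa D_i-\Lambda\prod_i\frac{D_i}{r_i}+O_*(\Lambda^s\log\Lambda).\]
Letting $\Lambda\to\infty$, we obtain $2^{a_1}\leq A_2\kappa^{s+1}\prod r_i$. This contradicts the second inequality in \eqref{spacing}.
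\end{proof}

\section{Twists and the Number of Small Stages}

Let $\mathcal B$ be the set of $n$ such that $c_n$ has no odd primitive divisor. Following the M\"obius inversion used in \cite{Odoni} and \cite{Stoll}, put
\[E_n=\{d:\ d\mid n,\ n/d\text{ squarefree}\}.\]
These sets have distinct maxima, so they are linearly independent over $\F_2$. The next lemma turns almost every element of $\mathcal B$ into $2^j$ independent relations.

\begin{lemma}\label{twists}
Let $\mathcal R$ be a finite subspace of the span of the $E_n$ with $n\in\mathcal B$ and $n>j$. Suppose that $d-j$ exceeds a suitable constant whenever $d\in I\in\mathcal R$. Then there is a subspace $\mathcal R'$ of codimension $O(4^j)$ such that $\{(d-j,\alpha):d\in I\}$ is a relation for all $I\in\mathcal R'$ and all $\alpha\in\Omega$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Omega$, and put $L=K(\alpha)$. For $I=\sum_{n\in\mathcal N}E_n$ in $\mathcal R$, put $\xi_I=\prod_{d\in I}(c_{d-j}-\alpha)$. We claim that $\xi_I$ has even valuation at every prime $\mathfrak P$ of $L$ not above $S$.

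The factor $c_{d-j}-\alpha$ divides $c_d$. So we may assume that the index $r$ of Lemma \ref{local} is finite, and only the multiples $d$ of $r$ contribute. Their factors are congruent modulo $c_r^2$ and have valuation at most $v_{\mathfrak P}(c_r)$. Hence they share one valuation $\nu$. The number of multiples of $r$ in $E_n$ is odd only for $n=r$, so the claim holds if $r\notin\mathcal N$. If $r\in\mathcal N$, then $r>j$, and Lemma \ref{local}(b) shows that $\nu$ is $0$ or $v_{\mathfrak P}(c_r)$. This is even because $r\in\mathcal B$.

The classes in $L^*/L^{*2}$ with even valuation outside $S$ form a space of dimension at most $|S|[L:K]+\log_2h_L$, where $h_L$ is the class number. A fixed integer multiple of $\alpha$ is an algebraic integer with bounded conjugates, so $\log|\operatorname{disc}L|\ll[L:K]^2$. Minkowski's bound then gives $\log h_L\ll[L:K]^2$.

Thus, on a subspace of codimension $O([L:K]^2)$, the number $\xi_I/\prod_{d\in I}c_{d-j-1}^2$ has a square root $\eta_I\in L$. Consider the signs $\eta_I/\prod_{d\in I}\rho_w(d-j,\alpha)$ at the places $w\mid v_0$ of $L$. Up to a common sign, they depend linearly on $I$. At most $[L:K]$ further conditions make them all equal. We then have a relation for $\alpha$, and by conjugation for each of its conjugates. Summing the codimensions over the Galois orbits in $\Omega$ proves the lemma.
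\end{proof}

To meet \eqref{spacing}, we need elements of $\mathcal B$ whose divisors, taken together, are rarely small and are well spaced. Let $N$ be large, and put
\[\tau=\lceil N^{1/\log\log N}\rceil,\quad u=\lceil\sqrt{\log\log N}\rceil,\quad\epsilon=2/u,\quad t=\tau^{13u},\quad x=t\tau^6.\]
By Wigert's theorem \cite[Theorem 317]{HW}, every $n\leq N$ has at most $\tau$ divisors.

\begin{lemma}\label{thin}
Let $\mathcal A$ be a set of at least $2tN^\epsilon$ integers in $[1,N]$. Then some positive integer $M$ has
\begin{enumerate}
\item[(i)] at least $t$ divisors in $\mathcal A$,
\item[(ii)] at most $t/4$ divisors up to $x$, and
\item[(iii)] at most $u\tau$ divisors in any interval of length $\tau^6$ contained in $[x,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M=\prod_{p\leq N}p^{e_p}$ at random, with independent exponents satisfying $\Pr(e_p\geq a)=p^{-a\epsilon}$. Then $\Pr(d\mid M)\leq d^{-\epsilon}$, with equality for $d\leq N$. Call an integer \emph{thin} if it has at most $8x^{1-\epsilon}$ divisors up to $x$, and fewer than $u$ divisors in every interval of length $\tau^6$ contained in $[t,\infty)$.

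We have $\sum_{d\leq x}d^{-\epsilon}\leq2x^{1-\epsilon}$, so $M$ fails the first condition with probability at most $1/4$. Distinct integers in $[y,y+\tau^6]$ have greatest common divisor at most $\tau^6$. So any $u$ of them have least common multiple at least $y^u\tau^{-3u^2}$. Hence $M$ fails the second condition with probability at most
\[\sum_{y\geq t}\tau^{6u}\big(y^u\tau^{-3u^2}\big)^{-\epsilon}\leq2\tau^{12u}/t\leq1/4.\]

Conditional on $n\mid M$, the quotient $M/n$ has the same distribution as $M$. So the expected number of $n\in\mathcal A$ with $n\mid M$ and $M/n$ thin is at least $\frac12|\mathcal A|N^{-\epsilon}\geq t$. Fix an $M$ for which there are at least $t$ such $n$, and fix one of them. This gives (i).

Every divisor of $M$ is a product $d'd''$ with $d'\mid n$ and $d''\mid M/n$. So $M$ has at most $8\tau x^{1-\epsilon}\leq8t\tau^{-19}$ divisors up to $x$, which gives (ii). For (iii), fix $d'$. If $d'>\tau^6$, the interval contains at most one multiple of $d'$. Otherwise $d''$ lies in an interval of length at most $\tau^6$ contained in $[t,\infty)$, and there are fewer than $u$ choices for it.
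\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Choose $j$ with $\tau^2\leq2^j<2\tau^2$. Suppose that $\mathcal A=\mathcal B\cap(j,N]$ has at least $2tN^\epsilon$ elements. Take $M$ from Lemma \ref{thin}, together with $t$ of its divisors $n\in\mathcal A$. In the span of the corresponding $E_n$, the sets contained in $(x,\infty)$ form a subspace $\mathcal R$ of dimension at least $3t/4$, by (ii). As $4^j=o(t)$, Lemma \ref{twists} gives a subspace $\mathcal R'$ of dimension at least $t/2$. The resulting relations span a space $W$ with
\[\dim W=2^j\dim\mathcal R'\geq t\tau^2/2.\]

The union $\Sigma$ of the members of $\mathcal R'$ has at most $t\tau$ elements, all of them divisors of $M$ greater than $x$. Cut $\Sigma$ into pieces at its gaps of length greater than $\tau^4$. Each piece has at most $u\tau$ elements. Otherwise $u\tau+1$ elements would lie in an interval of length $u\tau^5\leq\tau^6$, contrary to (iii).

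To a piece with least element $d$ and greatest element $d'$, attach the block with $a_i=d-j-1$ and $b_i=d'-j$. There are $s\leq t\tau$ blocks, and
\[\dim W_i\leq2u\tau^3,\qquad a_{i+1}-b_i\geq\tau^4,\qquad\sum_i(b_i-a_i)\leq t\tau^5,\qquad a_1\geq t\tau^6-j.\]
The quantities $j$, $u$ and $\log2s$ are at most $\log N$, and $\log N=o(\tau)$. So \eqref{spacing} holds for large $N$. Theorem \ref{runge} now gives $t\tau^2/2\leq At\tau\log N$, which is false for large $N$. We conclude that
\[|\mathcal B\cap[1,N]|\leq j+2\tau^{13u}N^{2/u}=N^{(15+o(1))/\sqrt{\log\log N}}.\]

Finally, suppose that $n\notin\mathcal B$ and that $f^{n-1}$ is irreducible. The conjugates of the transposition in Lemma \ref{local}(c) then generate the whole kernel of $\Aut(T_n)\to\Aut(T_{n-1})$. Hence $[K_n:K_{n-1}]=2^{2^{n-1}}$.
\end{proof}

\end{document}
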